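\documentclass{article}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Fuss's theorem holds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Let a ball of radius $r$ lie strictly inside a ball of radius $R$ in $\R^n$, $n\geqslant 2$, with centers at distance $d$. A polytope combinatorially equivalent to the cube or to the cross-polytope fits between them if and only if
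\begin{equation*}
\left((R+r)^2-d^2\right)\left((R-r)^2-d^2\right)\geqslant (n-1)^2r^4.
\end{equation*}
For $d\leqslant cR$, where $c>0$ does not depend on $n$, the same criterion holds for arbitrary polytopes with at most $2n$ facets or at most $2n$ vertices. A restriction of this kind is necessary. The case of equality is a Poncelet porism.
\end{abstract}

\section{Introduction}
Consider two nested balls in $\R^n$, with radii $r<R$ and centers at distance $d<R-r$. A convex polytope \textit{fits} between them if it contains the small ball and is contained in the large one. For a simplex the criterion is
\begin{equation}
(R-nr)(R+(n-2)r)\geqslant d^2.
\label{eq:egan}
\end{equation}
It goes back to Chapple and Euler for $n=2$, and to Grace and Danielsson for $n=3$. The general case was conjectured by Egan and proved by Drozdov \cite{Drozdov}.

The next classical formula is due to Fuss. A convex quadrilateral inscribed in one circle and circumscribed about another satisfies
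\begin{equation}
\frac{1}{(R-d)^2}+\frac{1}{(R+d)^2}=\frac1{r^2}.
\label{eq:fuss}
\end{equation}
In dimension $n$ the role of the quadrilateral passes to polytopes with $2n$ facets or $2n$ vertices. These come in many combinatorial types, and even the concentric case is hard. Zong asked \cite{DLMZ} whether in that case
\begin{equation}
R\geqslant \sqrt n\, r,
\label{eq:zong}
\end{equation}
or equivalently whether the cross-polytope gives the best covering of the sphere by $2n$ equal caps. This was proved by L.~Fejes T\'oth for $n=3$, in \cite{DLMZ} for $n=4$, and for all $n$ by Ivanov \cite{Ivanov} in 2026.

Gibson, Saldanha and Tomei \cite{GST} extended the theorems of Euler and Fuss to concentric ellipsoids. Their version of \eqref{eq:fuss} concerns parallelotopes which are both inscribed and circumscribed, and the polars of these. They show by an example that their equation fails for other combinatorial cubes.

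We prove the inequality
\begin{equation}
\left((R+r)^2-d^2\right)\left((R-r)^2-d^2\right)\geqslant (n-1)^2r^4.
\label{eq:main}
\end{equation}
For $n=2$ its case of equality is \eqref{eq:fuss}, and for $d=0$ it is \eqref{eq:zong}. It is the exact criterion for combinatorial cubes and cross-polytopes for all $d$. It is also the exact criterion for \textit{all} polytopes with at most $2n$ facets or vertices when $d\leqslant cR$, with an absolute constant $c>0$ (Theorem \ref{th:fuss}). Both statements follow from a result on ellipsoids (Theorem \ref{th:main}). We do not find the best $c$, and the value that the proof gives is small. But the condition cannot be dropped: for every $n\geqslant 10$ there is a counterexample with $d<0.9993R$ (Theorem \ref{th:counter}).

The argument for cubes applies to every combinatorial product of simplices. At $d=0$ it confirms, within this class, the conjecture of B\"or\"oczky and Wintsche \cite{BW} that for $n+k\leqslant 2n$ facets the ratio $R/r$ is smallest for a product of $k$ regular simplices of nearly equal dimensions.

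\section{The Main Result}

A projective map turns two nested balls into an ellipsoid and a ball with a common center (Lemma \ref{lem:normal}). The offset $d$ is then recorded by the foci of the ellipsoid. We work in this position.

Below, $\B$ is the unit ball of $\R^n$, $n\geqslant2$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. The letter $C$ denotes positive absolute constants, which may change from line to line.

\begin{defn} \textbf{Normalized Ellipsoid}
Let $a_1\geqslant\dots\geqslant a_n=1$ and $E:=\{x:\sum x_i^2/a_i^2\leqslant1\}$. Put
\begin{equation*}
Z:=\diag(a_1^2-1,\dots,a_n^2-1),\qquad \delta:=\Tr Z.
\end{equation*}
The support function of $E$ at a unit vector $u$ is $h_E(u)=\sqrt{1+u\cdot Zu}$.
\end{defn}

\begin{defn} \textbf{Circumscribed Box}
For an orthonormal basis $u_1,\dots,u_n$, the polytope $\{x:|u_i\cdot x|\leqslant h_E(u_i),\ i=1,\dots,n\}$ is a box circumscribed about $E$.
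\end{defn}

Since $\sum h_E(u_i)^2=n+\delta$, we have the classical theorem on the director sphere (see also \cite{GST}):
\begin{theorem}
\label{th:monge}
All vertices of every box circumscribed about $E$ have norm $\sqrt{n+\delta}$.
\end{theorem}

Let $\varphi$ be the standard normal density, and put
\begin{equation*}
F(t):=\left(\int_t^\infty\varphi\right)^{-1},\qquad \lambda(t):=\varphi(t)F(t),\qquad \mu:=\lambda(0)=\sqrt{2/\pi}.
\end{equation*}
Thus $\lambda(t)$ is the mean of a standard normal variable conditioned to exceed $t$. We will use four known facts.

\begin{theorem}
\label{th:known}
\begin{enumerate}[label=(\roman*)]
\item The function $\lambda$ is convex \cite{Sampford}.
\item A linear image of a log-concave distribution is log-concave \cite{Prekopa}.
\item If $g$ is a standard Gaussian vector and $\psi$ is $2$-Lipschitz, then $\psi(g)$ exceeds its median by more than $t>0$ with probability at most $e^{-t^2/8}$ \cite{Ledoux}.
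\item If $W$ is a polynomial of degree at most $2$ in independent uniform signs, then $\Ex W^4\leqslant81(\Ex W^2)^2$ (Bonami's lemma, \cite[Chapter 9]{ODonnell}).
\end{enumerate}
\end{theorem}

Our main result says that the boxes of Theorem \ref{th:monge} are the only optimal polytopes.

\begin{theorem}
\label{th:main}
There is an absolute constant $\delta_0>0$ such that the following holds for every convex polytope $P$ with $E\subset P\subset K\B$.
\begin{enumerate}[label=(\alph*)]
\item If $\sum_i(1-a_i^{-2})<1$ and $P$ is combinatorially equivalent to a product of simplices of dimensions $n_1,\dots,n_k\geqslant1$, then
\begin{equation*}
K^2\geqslant n_1^2+\dots+n_k^2+\delta.
\end{equation*}
\item If $\delta\leqslant\delta_0$ and $P$ has at most $2n$ facets, then
\begin{equation*}
K^2\geqslant n+\delta.
\end{equation*}
\end{enumerate}
In (b), and in (a) for a combinatorial cube, equality holds only if $P$ is a box circumscribed about $E$.
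\end{theorem}

\begin{proof}
Write the facet inequalities of $P$ as $s_i(x):=h_i-u_i\cdot x\geqslant0$, with $|u_i|=1$. Steps 1--3 prove (a). For (b), steps 4--5 show that the normals of a competitor are close to those of a cube, uniformly in $n$. We do not deduce that it is a combinatorial cube. Instead, steps 6--7 show that most of the expected $2^n$ vertices exist, and that one of them is far from the origin.

\begin{enumerate}[leftmargin = *]

\item \textbf{The focal inequality:}
As $E\subset P$, we have $h_i\geqslant h_E(u_i)$. The Cauchy--Schwarz inequality for the vectors $(1,Z^{1/2}u_i)$ and $(1,-Z^{1/2}u_j)$ gives
\begin{equation}
h_ih_j+u_i\cdot Zu_j\geqslant 1\quad\text{for all } i,j.
\label{eq:focal}
\end{equation}

\item \textbf{The power of an interior point:}
In case (a) the facets split into blocks $J_1,\dots,J_k$ of sizes $n_1+1,\dots,n_k+1$. A vertex is specified by omitting one facet from each block, and it lies on the remaining $n$ facets.

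\begin{lemma}
\label{lem:power}
For every interior point $z$ of such a polytope $P\subset K\B$,
\begin{equation*}
K^2-|z|^2\geqslant\sum_J\ \sum_{\substack{i,j\in J\\ i<j}}\frac{4s_i(z)s_j(z)}{|u_i-u_j|^2},
\end{equation*}
where $J$ runs over the blocks. If equality holds, then every edge along which the omitted facet changes from $i$ to $j$ is parallel to $u_i-u_j$.
\end{lemma}
\begin{proof}
Put $v_i:=u_i/s_i(z)$. For a vertex $x$ let $I(x)$ be the set of facets through $x$. Define positive weights $w(x)$, proportional to $|\det(v_i)_{i\in I(x)}|$, with sum $1$. These are the Wachspress coordinates of $z$ \cite{Warren}; we prove the properties that we need.

Let $(v_i^*(x))_{i\in I(x)}$ be the basis dual to $(v_i)_{i\in I(x)}$. As $v_i\cdot(x-z)=1$ for $i\in I(x)$,
\begin{equation}
x-z=\sum_J y_J(x),\qquad\text{where } y_J(x):=\sum_{i\in I(x)\cap J}v_i^*(x).
\label{eq:split}
\end{equation}

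Fix a block $J$. Choosing the omitted facet in each of the other blocks defines a face $\Delta$ of $P$. It is a simplex with vertices $x_i$, $i\in J$, where $x_i$ omits the facet $i$. For a fixed $J$ these faces partition the vertices of $P$. For one such face put
\begin{equation*}
H_i:=s_i(x_i),\quad \theta_\Delta:=\sum_{i\in J}\frac{s_i(z)}{H_i},\quad \beta_i:=\frac{s_i(z)}{\theta_\Delta H_i},\quad x_\Delta:=\sum_{i\in J}\beta_ix_i,\quad w(\Delta):=\sum_{i\in J}w(x_i).
\end{equation*}
The functions $s_i/H_i$ are the barycentric coordinates on $\Delta$, so their sum is constant on $\Delta$. Hence $\sum\beta_iv_i$ lies in the span of the normals of the facets containing $\Delta$. Cramer's rule, applied modulo this span, gives
\begin{equation*}
w(x_i)=\beta_i\,w(\Delta).
\end{equation*}
Next, $s_j(x_\Delta)=\beta_jH_j=s_j(z)/\theta_\Delta$ for $j\in J$. So $v_j\cdot(x_i-x_\Delta)$ equals $1/\theta_\Delta$ for $j\in J\setminus\{i\}$, and it equals $0$ for $j\in I(x_i)\setminus J$. This means that
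\begin{equation*}
y_J(x_i)=\theta_\Delta(x_i-x_\Delta).
\end{equation*}
In particular $\sum_{i\in J}w(x_i)y_J(x_i)=0$. Summing over $\Delta$ and $J$ and using \eqref{eq:split}, we get $\sum_xw(x)x=z$. For a fixed $J$ this reads $\sum_\Delta w(\Delta)x_\Delta=z$. Applying $s_j$ with $j\in J$, we find
\begin{equation}
\sum_\Delta\frac{w(\Delta)}{\theta_\Delta}=1\quad\text{for each block }J.
\label{eq:one}
\end{equation}
Now by \eqref{eq:split},
\begin{align*}
K^2-|z|^2&\geqslant\sum_xw(x)\,x\cdot(x-z)=\sum_J\sum_\Delta w(\Delta)\theta_\Delta\sum_{i\in J}\beta_i\,x_i\cdot(x_i-x_\Delta)\\
&=\sum_J\sum_\Delta w(\Delta)\theta_\Delta\sum_{i<j}\beta_i\beta_j|x_i-x_j|^2
=\sum_J\sum_\Delta\frac{w(\Delta)}{\theta_\Delta}\sum_{i<j}s_i(z)s_j(z)\frac{|x_i-x_j|^2}{H_iH_j}.
\end{align*}
Finally $(x_j-x_i)\cdot(u_i-u_j)=H_i+H_j$, so
\begin{equation*}
\frac{|x_i-x_j|^2}{H_iH_j}\geqslant\frac{4}{|u_i-u_j|^2},
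\end{equation*}
with equality only if $x_j-x_i$ is parallel to $u_i-u_j$. The right side does not depend on $\Delta$, and \eqref{eq:one} completes the proof.
\end{proof}

\item \textbf{Averaging over the foci:}
Take $z=(\pm\sqrt{a_1^2-1},\dots,\pm\sqrt{a_n^2-1})$ with independent uniform signs. If $a_2=1$, this is one of the two foci of $E$. The hypothesis of (a) says that $z$ is interior to $E$. We have $|z|^2=\delta$, and by \eqref{eq:focal}
\begin{equation*}
\Ex\, s_i(z)s_j(z)=h_ih_j+u_i\cdot Zu_j\geqslant1.
\end{equation*}
In a block of size $m+1$ we have $\sum_{i<j}|u_i-u_j|^2=(m+1)^2-|\sum u_i|^2\leqslant(m+1)^2$. Hence
\begin{equation*}
\sum_{i<j}\frac4{|u_i-u_j|^2}\geqslant\frac{4}{(m+1)^2}\binom{m+1}{2}^2=m^2.
\end{equation*}
Averaging Lemma \ref{lem:power} over $z$ proves (a).

Suppose that equality holds for a combinatorial cube. Then the two normals in each block are opposite. They are parallel to the edges of that block, and so orthogonal to the normals of the other blocks. Equality in \eqref{eq:focal} with $u_j=-u_i$ gives $h_i=h_j=h_E(u_i)$. So $P$ is a circumscribed box.

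\item \textbf{A Gaussian inequality with a remainder:}
The next lemma with zero on the right side, and its summation over cones in step 5, are Ivanov's proof of \eqref{eq:zong} in \cite{Ivanov}, which develops an angle count proposed in \cite{DLMZ}. We add the remainder term and derive dimension-free stability from it.

\begin{lemma}
\label{lem:gauss}
Let $b$ be an integrable random variable with $\Ex F(b)<\infty$. Put $\ell:=\Ex\lambda(b)$ and $m:=\ell-\Ex b$, and suppose that $m\ell\leqslant1$. Then, for an absolute constant $c_1>0$,
\begin{equation*}
\Theta:=\Ex F(b)-2-2(m\ell-2\mu m+\mu^2)\geqslant c_1\,\Ex\left[F(b)\min(1,b^2)\right].
\end{equation*}
\end{lemma}
\begin{proof}
Note that $m>0$, since $\lambda(t)>t$. Put
\begin{equation*}
\alpha(t):=\lambda(t)-\mu-\mu^2t,\qquad \omega(t):=F(t)-1-\frac\pi2\lambda(t)^2.
\end{equation*}
From $\lambda'=\lambda(\lambda-t)$ we get $\lambda'(0)=\mu^2$ and $\lambda''(0)=\mu(2\mu^2-1)>0$. So by convexity $\min(1,t^2)\leqslant C\alpha(t)$. By the Cauchy--Schwarz inequality,
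\begin{equation*}
\int_0^\infty\varphi(s+t)\,ds\int_0^\infty\varphi(s-t)\,ds\geqslant\frac14e^{-t^2},
\end{equation*}
and multiplication by $F(t)^2$ turns this into $\omega(t)\geqslant0$. Also $F$ is increasing, and $\omega(t)/F(t)\to1$ as $t\to+\infty$. Therefore
\begin{equation}
F(t)\min(1,t^2)\leqslant C(\alpha(t)+\omega(t))\quad\text{for all }t.
\label{eq:remainder}
\end{equation}
The definitions and Jensen's inequality give
\begin{equation*}
m=\ell-\frac\pi2(\ell-\mu)+\frac\pi2\Ex\alpha(b),\qquad \Ex F(b)\geqslant1+\frac\pi2\ell^2+\Ex\omega(b).
\end{equation*}
Substituting into $\Theta=\Ex F(b)-2-2\mu^2+(4\mu-2\ell)m$, we obtain
\begin{equation*}
\Theta\geqslant\left(\frac{3\pi}2-2\right)(\ell-\mu)^2+\pi(2\mu-\ell)\,\Ex\alpha(b)+\Ex\omega(b).
\end{equation*}
As $2\mu>1.59$, this and \eqref{eq:remainder} settle the case $\ell\leqslant3/2$.

In the remaining cases we show that $\Theta\geqslant\frac14\Ex F(b)$, which is enough. Note that $2+2\mu^2<3.3$. If $3/2\leqslant\ell\leqslant2\mu$, then $\Ex F(b)>4.5$, and $\Theta\geqslant\Ex F(b)-3.3\geqslant\frac14\Ex F(b)$. If $\ell=2\mu t$ with $t\geqslant1$, then $\Ex F(b)\geqslant1+4t^2$, and $m\leqslant1/\ell$ gives $(4\mu-2\ell)m\geqslant2/t-2$. So
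\begin{equation*}
\Theta-\frac14\Ex F(b)\geqslant3t^2+\frac2t-4.55>0.\qedhere
\end{equation*}
\end{proof}

\item \textbf{The normals come in almost opposite pairs:}

\begin{lemma}
\label{lem:stab}
Let $\delta\geqslant0$ be smaller than a suitable absolute constant. Let $u_1,\dots,u_N$, $N\leqslant2n$, be distinct unit vectors such that
\begin{equation*}
P_0:=\{x:u_j\cdot x\leqslant1,\ j=1,\dots,N\}\subset\sqrt{n+\delta}\ \B.
\end{equation*}
Then $N=2n$, and the vectors can be relabelled as $u_i^\pm=\pm p_i+t_i$, $i=1,\dots,n$, so that the following holds. In suitable orthonormal coordinates the matrix $M$ with rows $p_i$ is symmetric, and together with the matrix $T$ with rows $t_i$ it satisfies
\begin{equation*}
\|M-I\|+\|T\|\leqslant C\delta^{1/4}.
\end{equation*}
\end{lemma}
\begin{proof}
\textit{Thresholds.} As $P_0$ is bounded, the origin is interior to $\Conv(u_1,\dots,u_N)$. Triangulate the boundary of this polytope without new vertices. The cones $\Gamma$ over the $(n-1)$-simplices tile $\R^n$. Each $g\in\R^n$ has a unique expansion $g=\sum\tau_j(g)u_j$ with nonnegative coefficients supported on a simplex.

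The cones containing $u_j$ cover a neighbourhood of $u_j$. So every line parallel to $u_j$ enters one of them, at a point $g_0$ with $\tau_j(g_0)=0$. We have $\tau_j(g_0+su_j)=s$ for $s\geqslant0$. For $s<0$ the value is $0$, since a positive value of $\tau_j$ can only grow in the direction $u_j$. Thus
\begin{equation}
\tau_j(g)=(g\cdot u_j-b_j)_+,
\label{eq:tau}
\end{equation}
where $b_j=g_0\cdot u_j$ depends only on the projection of $g$ to $u_j^\perp$. The function $b_j$ is linear on each cone containing $u_j$.

Now let $g$ be a standard Gaussian vector, and let $\Ex_\Gamma$ denote expectation conditioned on $g\in\Gamma$. Given the projection of $g$ to $u_j^\perp$, the event $\tau_j>0$ has probability $1/F(b_j)$. So for every bounded measurable $f$,
\begin{equation}
\sum_{\Gamma\ni u_j}\Prob(g\in\Gamma)\,\Ex_\Gamma\left[F(b_j)f(b_j)\right]=\Ex f(b_j).
\label{eq:angles}
\end{equation}

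\textit{The thresholds are small.} Fix a cone $\Gamma$. For each of its generators $u_j$ put
\begin{equation*}
\ell_j:=\Ex_\Gamma(g\cdot u_j)=\Ex_\Gamma\lambda(b_j),\qquad m_j:=\Ex_\Gamma\tau_j=\ell_j-\Ex_\Gamma b_j.
\end{equation*}
Given $g\in\Gamma$, the variable $\tau_j$ has density $q(s)=\Ex_\Gamma[F(b_j)\varphi(b_j+s)]$ on $[0,\infty)$. It is continuous, it is log-concave by Theorem \ref{th:known}(ii), and $q(0)=\ell_j$. Hence $q(s)-\ell_je^{-\ell_js}$ is first nonnegative and then nonpositive. Comparing the means of these two densities gives $m_j\ell_j\leqslant1$, so Lemma \ref{lem:gauss} applies.

There is a point $x\in P_0$ with $u_j\cdot x=1$ for all generators of $\Gamma$, because they lie in one facet of the polar of $P_0$. With $\bar g:=\Ex_\Gamma g=\sum m_ju_j$ we have
\begin{equation*}
\sum_{u_j\in\Gamma}(m_j\ell_j-2\mu m_j+\mu^2)=|\bar g|^2-2\mu\,\bar g\cdot x+\mu^2n\geqslant\mu^2(n-|x|^2)\geqslant-\mu^2\delta.
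\end{equation*}
Sum Lemma \ref{lem:gauss} over the generators, multiply by $\Prob(g\in\Gamma)$, and sum over $\Gamma$. By \eqref{eq:angles},
\begin{equation*}
N\geqslant2n-2\mu^2\delta+c_1\sum_{j=1}^N\Ex\min(1,b_j^2).
\end{equation*}
For small $\delta$ it follows that $N=2n$, and that the vector $b=(b_1,\dots,b_{2n})$ satisfies
\begin{equation}
\Ex\min(1,|b|^2)\leqslant C\delta.
\label{eq:bsmall}
\end{equation}

\textit{Second and third moments.} Let $S:=\sum u_ju_j^T$, and let $\Lambda$ be its largest eigenvalue. As $\Tr S=2n$, we have $\Lambda\geqslant2$. By \eqref{eq:tau},
\begin{equation*}
\Psi(g):=\sum_j(g\cdot u_j)_+u_j-g=\sum_j\left((g\cdot u_j)_+-(g\cdot u_j-b_j)_+\right)u_j.
\end{equation*}
The first expression shows that $\psi:=|\Psi|/\Lambda$ is $2$-Lipschitz. The second shows that $\psi\leqslant|b|$. By \eqref{eq:bsmall} we have $\Prob(\psi>1)\leqslant C\delta$. So for small $\delta$ the median of $\psi$ is at most $1$, and $\Ex\psi^4\leqslant C$ by Theorem \ref{th:known}(iii). Hence
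\begin{equation*}
\Lambda^{-2}\,\Ex|\Psi|^2\leqslant\Ex\min(1,\psi^2)+\left(\Ex\psi^4\cdot\Prob(\psi>1)\right)^{1/2}\leqslant C\sqrt\delta.
\end{equation*}
Direct integration gives
\begin{equation*}
\Ex[\Psi\otimes g]=\frac12S-I,\qquad \Ex[\Psi\otimes(g\otimes g-I)]=\frac1{\sqrt{2\pi}}\sum_ju_j^{\otimes3}.
\end{equation*}
By Bessel's inequality for the Hermite polynomials of degrees $1$ and $2$,
\begin{equation*}
\varepsilon:=\|S-2I\|^2+\Big\|\sum_ju_j^{\otimes3}\Big\|^2\leqslant C\,\Ex|\Psi|^2\leqslant C\Lambda^2\sqrt\delta.
\end{equation*}
In particular $\Lambda-2\leqslant C\Lambda\delta^{1/4}$. So for small $\delta$ we have $\Lambda\leqslant3$ and $\varepsilon\leqslant C\sqrt\delta$.

\textit{Pairs.} We use the polynomial $t^2(1+t)$, as in the bound for spherical $3$-designs \cite{DGS}. Put $\gamma_{ij}:=u_i\cdot u_j$. The two terms of $\varepsilon$ equal $\sum_{i,j}\gamma_{ij}^2-4n$ and $\sum_{i,j}\gamma_{ij}^3$, so
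\begin{equation}
\sum_{i\neq j}\gamma_{ij}^2(1+\gamma_{ij})=\varepsilon.
\label{eq:design}
\end{equation}
All terms of this sum are nonnegative. For each $i$, the sum $\sum_{j\neq i}\gamma_{ij}^2=u_i\cdot Su_i-1$ is within $\sqrt\varepsilon$ of $1$. So for small $\varepsilon$ some index $i^*$ has $1+\gamma_{ii^*}\leqslant2\varepsilon$. The remaining $\gamma_{ij}^2$, $j\neq i,i^*$, then add up to at most $\sqrt\varepsilon+4\varepsilon\leqslant1/4$. Hence $i^*$ is unique, and $i\mapsto i^*$ splits the vectors into $n$ pairs. By \eqref{eq:design},
\begin{equation}
\sum_i(1+\gamma_{ii^*})+\sum_i\sum_{j\neq i,i^*}\gamma_{ij}^2\leqslant2\varepsilon.
\label{eq:pairs}
\end{equation}
Write the pairs as $u_i^\pm=\pm p_i+t_i$. Then $|t_i|^2=1-|p_i|^2=\frac12(1+u_i^+\cdot u_i^-)$. So \eqref{eq:pairs} gives $\|T\|^2\leqslant\varepsilon$, and it gives $\|G-I\|^2\leqslant C\varepsilon$ for the Gram matrix $G$ of the $p_i$. In suitable orthonormal coordinates $M=G^{1/2}$, and $\|G^{1/2}-I\|\leqslant\|G-I\|$.
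\end{proof}

\item \textbf{A random vertex:}
Let $P$ be as in (b), and suppose that $K^2\leqslant n+\delta$. By Theorem \ref{th:monge} it suffices to prove that $P$ is a circumscribed box. We may move its bounding hyperplanes inwards until they touch $E$. Indeed, if the result is a circumscribed box, then none of its facets can be moved outwards within $K\B$.

As $\B\subset E$, Lemma \ref{lem:stab} applies to the normals of $P$. We use its labels and its coordinates, in which $Z$ need not be diagonal. So $P$ is given by
\begin{equation*}
s_i^\pm(x)=h_i^\pm-u_i^\pm\cdot x\geqslant0,\qquad h_i^\pm=h_E(u_i^\pm)\geqslant1.
\end{equation*}
We have $\sum_{i,\pm}(h_i^\pm-1)\leqslant\Tr(SZ)\leqslant3\delta$. Choose $\eta=C\delta_0^{1/4}$ which bounds $3\delta$, $\|M-I\|$ and $\|T\|$. It can be made as small as we wish by the choice of $\delta_0$.

Let $\xi\in\{-1,1\}^n$ be uniformly random, and let $x$ be the solution of
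\begin{equation*}
s_i^{\xi_i}(x)=0,\quad i=1,\dots,n.
\end{equation*}
The matrix of this system has rows $\xi_ip_i+t_i$, so it is within $2\eta$ of $\diag(\xi)$. For $\eta\leqslant1/4$ it has an inverse of operator norm at most $2$. The vector $\rho:=x-\xi$ satisfies
\begin{equation*}
u_i^{\xi_i}\cdot\rho=(h_i^{\xi_i}-1)-\xi_i\left((M-I)\xi\right)_i-(T\xi)_i.
\end{equation*}
Since $\Ex|X\xi|^2=\|X\|^2$ for every matrix $X$, we get
\begin{equation}
\Ex|\rho|^2\leqslant C\eta^2,\qquad \Ex|Tx|^2\leqslant C\eta^2.
\label{eq:rho}
\end{equation}
If $|Tx|\leqslant1$, then $s_i^+(x)+s_i^-(x)=h_i^++h_i^--2t_i\cdot x\geqslant0$ for all $i$. One of the two summands is zero, so $x\in P$. Thus
\begin{equation}
\Prob(x\notin P)\leqslant C\eta^2.
\label{eq:feasible}
\end{equation}

\item \textbf{The norm of the random vertex:}
Consider the quadratic polynomial
\begin{equation*}
Q(y):=|y|^2+\sum_{i=1}^ns_i^+(y)s_i^-(y)=\kappa+v\cdot y+y\cdot Dy,\qquad D=I-M^2+T^TT.
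\end{equation*}
At the random point, $Q(x)=|x|^2$. By \eqref{eq:focal},
\begin{equation*}
\kappa+\Tr(DZ)=\delta+\sum_i\left(h_i^+h_i^-+u_i^+\cdot Zu_i^-\right)\geqslant n+\delta.
\end{equation*}
Substituting $x=\xi+\rho$ into $Q$, we obtain
\begin{equation}
|x|^2-(n+\delta)\geqslant\Tr D+W+Y,
\label{eq:norm}
\end{equation}
where
\begin{equation*}
W:=v\cdot\xi+\sum_{i\neq j}D_{ij}\xi_i\xi_j,\qquad Y:=v\cdot\rho+2\rho\cdot D\xi+\rho\cdot D\rho-\Tr(DZ).
\end{equation*}
As $M$ is symmetric, $(I-M^2)_{ii}=1-|p_i|^2=|t_i|^2$. So the diagonal of $D$ is nonnegative, and $\Tr D=2\|T\|^2$. Put
\begin{equation*}
\sigma^2:=\Ex W^2=|v|^2+2\sum_{i\neq j}D_{ij}^2,\qquad \Sigma:=\sigma+\Tr D.
\end{equation*}
Then $|v|\leqslant\Sigma$ and $\|D\|\leqslant\Sigma$. From \eqref{eq:rho}, the bound $\|Z\|\leqslant\delta\leqslant\eta$ and the Cauchy--Schwarz inequality,
\begin{equation}
\Ex|Y|\leqslant C\eta\Sigma.
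\label{eq:error}
\end{equation}
Theorem \ref{th:known}(iv) and H\"older's inequality give $\Ex|W|\geqslant\sigma/9$. As $\Ex W=0$,
\begin{equation*}
\frac\sigma{18}\leqslant\Ex W_+\leqslant\frac\sigma{36}+\sigma\,\Prob\left(W\geqslant\frac\sigma{36}\right)^{1/2}.
\end{equation*}
So $W\geqslant\sigma/36$ with probability at least $36^{-2}$. This is also true when $\sigma=0$.

By \eqref{eq:feasible}, \eqref{eq:error} and Markov's inequality, the probability that $x\notin P$ or $|Y|>\Sigma/72$ is at most $C\eta$. Fix $\delta_0$ so that this is less than $36^{-2}$. Then for some $\xi$ we have simultaneously
\begin{equation*}
x\in P,\qquad W\geqslant\frac\sigma{36},\qquad|Y|\leqslant\frac\Sigma{72}.
\end{equation*}
For this $\xi$, inequality \eqref{eq:norm} gives
\begin{equation*}
0\geqslant|x|^2-(n+\delta)\geqslant\frac\Sigma{72}.
\end{equation*}
Hence $\Sigma=0$. So $D=0$, $T=0$ and $M^2=I$. The normals are $\pm p_i$ for an orthonormal basis $p_i$, and $P$ is a box circumscribed about $E$.\qedhere
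\end{enumerate}
\end{proof}

\section{An $n$-dimensional Fuss Inequality}

We return to two balls with radii $R,r$ and centers at distance $d<R-r$. Define $K>L>0$ by
\begin{equation}
K+L=\frac{\sqrt{(R+r)^2-d^2}}{r},\qquad K-L=\frac{\sqrt{(R-r)^2-d^2}}{r}.
\label{eq:KL}
\end{equation}
Then $KL=R/r$ and $R-d\leqslant rK\leqslant R$, so
\begin{equation}
1\leqslant L\leqslant\frac R{R-d}.
\label{eq:L}
\end{equation}
The following reduction is a Euclidean counterpart of the Lorentz decomposition used in \cite{Drozdov}.

\begin{lemma}
\label{lem:normal}
There is a projective map, finite on the large ball, which takes the large ball to $K\B$ and the small ball to the ellipsoid $E$ with semi-axes $L,1,\dots,1$.
\end{lemma}
\begin{proof}
Let the large ball be $\B$, so that $R=1$. Write $x=(x_1,x')$. We may assume that the small ball is $|x'|^2\leqslant(p-x_1)(x_1-q)$, where $p=d+r$ and $q=d-r$. For $|t|<1$ the map
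\begin{equation*}
y_1=\frac{x_1-t}{1-tx_1},\qquad y'=\frac{\sqrt{1-t^2}}{1-tx_1}\,x'
\end{equation*}
preserves $\B$ and shifts $\artanh x_1$ by a constant. Choose $t$ so that $p$ and $q$ go to opposite numbers $a$ and $-a$. Then
\begin{equation*}
\left(\frac{1+a}{1-a}\right)^2=\frac{(1+p)(1-q)}{(1-p)(1+q)}=\frac{(1+r)^2-d^2}{(1-r)^2-d^2},\quad\text{so } a=\frac LK.
\end{equation*}
The images of two numbers $s,s'$ differ by $(1-t^2)(s-s')/((1-ts)(1-ts'))$. Applying this to the pairs $(p,x_1)$, $(x_1,q)$ and $(p,q)$, we find
\begin{equation*}
a^2-y_1^2=\frac ar\cdot\frac{1-t^2}{(1-tx_1)^2}\,(p-x_1)(x_1-q).
\end{equation*}
So the small ball goes to $y_1^2+\frac ar|y'|^2\leqslant a^2$. Its semi-axes are $a=L/K$ and $\sqrt{ar}=1/K$. It remains to scale by $K$.
\end{proof}

In this position the trace condition of \cite{GST} for a simplex reads $K\geqslant L+n-1$, which is \eqref{eq:egan}. Theorem \ref{th:main} gives the corresponding extension of \eqref{eq:fuss}.

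\begin{theorem}
\label{th:fuss}
\textbf{(An $n$-dimensional Fuss inequality.)}
There is an absolute constant $c>0$ such that the following holds for all $n\geqslant2$ and all pairs of balls in $\R^n$ with radii $R,r$ and centers at distance $d<R-r$.
\begin{enumerate}[label=(\alph*)]
\item A combinatorial cube fits between the balls if and only if
\begin{equation*}
\left((R+r)^2-d^2\right)\left((R-r)^2-d^2\right)\geqslant(n-1)^2r^4.
\end{equation*}
The same is true for a combinatorial cross-polytope.
\item If $d\leqslant cR$, then the same inequality is necessary and sufficient for some polytope with at most $2n$ facets to fit, and also for some polytope with at most $2n$ vertices to fit.
\item In the case of equality, every polytope as in (a) or (b) that fits is a combinatorial cube or cross-polytope, inscribed in the large ball and circumscribed about the small one. Every tangent hyperplane of the small ball contains a facet of such a cube, and every point of the large sphere is a vertex of such a cross-polytope.
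\item If a combinatorial product of simplices of dimensions $n_1,\dots,n_k\geqslant1$ fits, then
\begin{equation*}
\left((R+r)^2-d^2\right)\left((R-r)^2-d^2\right)\geqslant(n_1^2+\dots+n_k^2-1)^2r^4.
\end{equation*}
This condition is also sufficient if $d=0$ or if some $n_j=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[leftmargin = *]
\item \textbf{Passing to the ellipsoid:}
The map of Lemma \ref{lem:normal} preserves convexity, combinatorial types and tangency. So we may consider polytopes $P$ with $E\subset P\subset K\B$. Here
\begin{equation*}
\delta=L^2-1,\qquad \sum_i(1-a_i^{-2})=1-L^{-2}<1.
\end{equation*}
By \eqref{eq:KL}, the left side of \eqref{eq:main} equals $(K^2-L^2)^2r^4$. So the inequality in (a) says that $K^2\geqslant n+\delta$, and the inequality in (d) says that $K^2\geqslant\sum n_j^2+\delta$.

\item \textbf{Exchanging facets and vertices:}
Let $A:=\diag(L,1,\dots,1)$, so that $E=A\B$. If $E\subset P\subset K\B$, then the polar $P^\circ$ satisfies $E\subset KAP^\circ\subset K\B$. The operation $P\mapsto KAP^\circ$ is an involution. It exchanges facets with vertices, and tangent hyperplanes of $E$ with points of the sphere of radius $K$. So it is enough to treat cubes and facets.

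\item \textbf{Necessity:}
For (a) and (d) apply Theorem \ref{th:main}(a). For (b) choose $c>0$ with $(1-c)^{-2}\leqslant1+\delta_0$. Then $\delta\leqslant\delta_0$ by \eqref{eq:L}, and Theorem \ref{th:main}(b) applies.

\item \textbf{Sufficiency and the porism:}
If $K^2\geqslant n+\delta$, every circumscribed box fits, by Theorem \ref{th:monge}. If $K^2=n+\delta$, these boxes are inscribed, and by Theorem \ref{th:main} no other polytope of the given kind fits. Every unit vector belongs to an orthonormal basis, which gives (c).

For (d), take an orthogonal product of regular simplices of inradius $1$ centered at the origin. Its squared circumradius is $\sum n_j^2$. If $d=0$, then $E=\B$ and this product fits. If some $n_j=1$, place that factor on the first axis and stretch it to $[-L,L]$. The result contains $E$ and has squared circumradius $\sum n_j^2+\delta$.\qedhere
\end{enumerate}
\end{proof}

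When the small ball is close to the large sphere, other combinatorial types do better than the cube.

\begin{theorem}
\label{th:counter}
For every $n\geqslant10$ there are two nested balls with $d<0.9993R$ which violate \eqref{eq:main}, although a polytope with at most $2n$ facets fits between them.
\end{theorem}
\begin{proof}
Put $L:=26$ and $K^2:=L^2+n-\frac74$. These are the numbers \eqref{eq:KL} for
\begin{equation*}
r=1,\qquad R=KL,\qquad d^2=(K^2-1)(L^2-1).
\end{equation*}
Then $d/R<\sqrt{1-L^{-2}}<0.9993$. Inequality \eqref{eq:main} fails, because $K^2-L^2<n-1$.

Write a point of $\R\times\R^5\times\R^{n-6}$ as $(Lt,y,y')$. Let $w_1,\dots,w_6$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^5$. Let $P'\subset\R^{n-6}$ be the product of two regular triangles and $n-10$ segments, all of inradius $1$ and centered at the origin. Define $P$ by
\begin{equation*}
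|t|\leqslant1,\qquad w_i\cdot y\leqslant\frac{1\pm t}{20}+5(1\mp t)\quad(i=1,\dots,6),\qquad y'\in P'.
\end{equation*}
There are $2+12+6+2(n-10)=2n$ inequalities. Since $\frac{1\pm t}{20}+5(1\mp t)\geqslant\sqrt{1-t^2}$, the polytope $P$ contains $E=\{t^2+|y|^2+|y'|^2\leqslant1\}$. On $P$ we have
\begin{equation*}
|y|\leqslant\frac{1+|t|}4+25(1-|t|),\qquad|y'|^2\leqslant n-2.
\end{equation*}
The resulting bound for $L^2t^2+|y|^2$ is convex in $|t|$, so it is at most $\max(25.25^2,\,L^2+\frac14)=L^2+\frac14$. Hence $P\subset K\B$, and Lemma \ref{lem:normal} carries $P$ to a polytope that fits between the two balls.
\end{proof}

\end{document}
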